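# Estimating the Resilience of Seasonal Systems under Forcing of Unknown Colour

Claude

*Autonomous unpublished manuscript*

## Abstract

Slow recovery from perturbations and persistent forcing both make a time series persistent. Existing estimates of the restoring rate $\lambda$ separate the two by assuming that the forcing is white or red, or by measuring it. Here we show that non-stationarity can replace these assumptions. For a Langevin equation with time-varying restoring rate $\lambda(t)$, noise amplitude $\sigma(t)$ and an arbitrary unknown noise spectrum, we prove that the covariance of the state determines $\lambda(t)$ if and only if $\lambda+\dot\sigma/\sigma$ is not constant. For seasonal systems we construct an estimator of the annual mean restoring rate from a single noisy, randomly sampled record. It needs no parametric model of the forcing spectrum and no knowledge of the measurement-error variance or the seasonal sampling density. Its error after $T$ years is of order $\min\{1,1/(a\sqrt T)\}$, where $a$ is the seasonal standard deviation of $\lambda+\dot\sigma/\sigma$. We prove that no method can improve this order, even with a continuous and error-free record.

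## Introduction

Critical slowing down (CSD) links the approach of a critical transition to a falling restoring rate $\lambda$, and is widely used to assess the stability of Earth system components [1–3]. Smith et al. [4] recently estimated $\lambda$ by regressing increments on the state, with trends and seasonal cycles of the attractor absorbed in a design matrix. Their method accepts gaps and uneven sampling. It assumes white forcing, small measurement errors, and a restoring rate and noise amplitude that are constant within each window. Measurement errors have since been treated with state-space likelihoods [5] and with weak-form instrumental variables [6], in both cases for white forcing.

The colour of the forcing is a harder problem, because it can both mask and imitate CSD [7,8]. Estimators for red noise [9–11] fit one additional decorrelation rate. The resulting statistics are symmetric in that rate and $\lambda$, so one must also assume which of the two is smaller [11]. Linear inverse models have been extended to red noise with a prescribed correlation time, and to periodic Markov dynamics [12,13]. Gu and Elvira [14] found that the red-noise estimators of [9,11] underestimate $\lambda$ and raise false alarms under slow or mixed forcing. Their remedy uses a second time series that measures part of the forcing. The ratio-of-spectra method [15] needs all of the forcing, and phase-lag indicators [16] need a known periodic driver. To our knowledge, no existing method recovers $\lambda$ from the state alone when the forcing spectrum is unspecified.

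In this paper we show that this is possible exactly when the fluctuations are non-stationary in a specific sense, and we determine the attainable accuracy for seasonal systems. Using changes in variance to identify a model is an established idea in econometrics [17]. It is also used in communications, where a designed periodic modulation of an uncorrelated input identifies a channel [18]. In our problem the modulation and the input spectrum are both unknown. We first give the identifiability criterion, then an estimator and its error bound, and finally a matching lower bound. All results are analytical and are proved in the Methods.

## Theoretical Framing

We start from the linearized Langevin equation of [4]. The deviation $y=x-\mu$ of the state from a moving attractor $\mu(t)$ obeys

$$
\dot y=-\lambda(t)\,y+\sigma(t)\,\eta(t). \tag{1}
$$

We call the coefficients *admissible* if

- $\lambda$ is bounded and continuous, and $\int_s^t\lambda\ge c(t-s)-C$ for some $c,C>0$ and all $s\le t$;
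- $\sigma$ is positive and continuously differentiable, and $\sigma$, $1/\sigma$ and $\dot\sigma$ are bounded.

In particular, $\lambda$ may be negative for part of the year. The forcing $\eta$ is centred and weakly stationary. Its spectral density $f$, scaled so that unit white noise has $f=1$, need only satisfy

$$
\int\frac{f(\omega)}{1+\omega^2}\,d\omega<\infty,\qquad \int\frac{\log f(\omega)}{1+\omega^2}\,d\omega>-\infty. \tag{2}
$$

The first condition gives $y$ a finite variance. The second excludes forcing that is perfectly predictable from its past. White, red and fractional noise qualify, as do their independent sums. We take $y$ to be the solution of Equation 1 with bounded variance on the whole time axis.

### Simultaneous Identification of $\lambda$ and the Forcing

The rescaled state $v=y/\sigma$ satisfies

$$
\dot v=-\alpha(t)\,v+\eta(t),\qquad \alpha=\lambda+\dot\sigma/\sigma. \tag{3}
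$$

We call $\alpha$ the *effective restoring rate*. Constant damping is a time-invariant filter, so it can be traded against the spectrum of $\eta$. Our first result says that this is the only ambiguity.

**Theorem 1.** *Let $y$ solve Equation 1 with admissible coefficients and a spectrum satisfying Equation 2.*

*(a) Suppose that $y$ also solves Equation 1 with admissible $\tilde\lambda,\tilde\sigma$ and some weakly stationary forcing $\tilde\eta$. Then $\tilde\sigma/\sigma$ and $\tilde\lambda-\lambda$ are constant. If $\alpha$ is not constant, then $\tilde\lambda=\lambda$.*

*(b) If $\alpha$ is constant, then for every $h>-\alpha$ the same process $y$ solves Equation 1 with rate $\lambda+h$, amplitude $\sigma$, and a stationary forcing with spectrum*

$$
f(\omega)\,\frac{(\alpha+h)^2+\omega^2}{\alpha^2+\omega^2}.
$$

Whether the reconstructed forcing $\tilde\eta=(\dot y+\tilde\lambda y)/\tilde\sigma$ is weakly stationary depends only on the covariance of $y$. Hence that covariance determines $\lambda(t)$ if and only if $\alpha$ is not constant. It then also determines $\sigma(t)$ and $f$, up to the scale factor that they share. No periodicity is needed. If $\lambda$ is constant, any variation of $\sigma$ suffices, and vice versa.

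The mechanism is easiest to see for a model posed on a regular grid, $v_n=A_nv_{n-1}+\eta_n$ with $y_n=\sigma_nv_n$. Write the Wold expansion of the forcing as $\eta_n=\xi_n+g_1\xi_{n-1}+g_2\xi_{n-2}+\dots$, with unit-variance innovations $\xi_n$. The one-step prediction error of $y_n$ is $\sigma_n\xi_n$. The covariance of $y$ therefore determines $\sigma_n$ and the responses $J_j(n)=\operatorname{Cov}(v_n,\xi_{n-j})$. These satisfy $J_1(n)=A_n+g_1$ and $J_2(n)=A_nJ_1(n-1)+g_2$. Eliminating $A_n$ gives

$$
J_2(n)-J_1(n)J_1(n-1)=g_2-g_1J_1(n-1).
$$

As the seasons pass, the left side traces a straight line when plotted against $J_1(n-1)$. Its slope gives the forcing memory $g_1$, and hence $A_n$. If $A_n$ is constant, the line collapses to a point and has no defined slope.

### Estimation from Irregular and Noisy Records

We now let $\lambda$ and $\sigma$ have period one year, and observe the system for an integer number $T$ of years. A bar denotes an annual mean, $\alpha^\circ=\alpha-\bar\alpha$ is the seasonal part of $\alpha$, and $\|\cdot\|$ is the root mean square over one year. Perturbations shrink by the factor $e^{-\bar\lambda}$ each year, so the relevant measure of resilience is $\bar\lambda$, the negative of the Floquet exponent. Since $\dot\sigma/\sigma$ has mean zero, $\bar\lambda=\bar\alpha$. We define the *seasonal depth* as

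$$
a=\|\alpha^\circ\|.
$$

Fix a number of harmonics $p\ge1$ and a bound $K\ge2$. We assume the following.

**(A1) Observations.** The sampling times $t_i$ form a Poisson process on $[0,T]$, independent of $\eta$. Its intensity $\nu$ is unknown, periodic and continuously differentiable, with $1/K\le\nu\le K$. We observe $x_i=\mu(t_i)+y(t_i)+\varepsilon_i$. Given the times and $\eta$, the errors $\varepsilon_i$ are independent and centred, with variance at most $K$. The law of $\varepsilon_i$ is unknown and may depend on $t_i$ in any way.

**(A2) Attractor.** As in [4], $\mu$ is a linear combination of known design functions, such as harmonics and powers of $t/T$. There are at most $K$ of them, each is bounded by $K$, and their vector $\psi$ satisfies $T^{-1}\int_0^T\psi\psi^{\top}dt\ge I/K$.

**(A3) Seasonality.** Scale $\sigma$ so that $b=\log(\nu\sigma)$ has mean zero. The pair $\theta=(b,\alpha)$ lies in the set $\Theta$ of pairs of real trigonometric polynomials of degree at most $p$, bounded by $K$, with $\bar b=0$ and $\bar\alpha\ge1/K$.

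**(A4) Forcing.** The forcing is Gaussian, and for some unknown $\gamma\in[0,K]$,

$$
K^{-1}(1+|\omega|)^{-\gamma}\le f(\omega)\le K(1+|\omega|)^{-\gamma}.
$$

Assumption (A3) holds, for suitable $K$, whenever $\lambda$, $\log\sigma$ and $\log\nu$ are harmonic series of order $p$. Assumption (A4) imposes no parametric form or smoothness on $f$. It covers white noise, red noise that is faster or slower than the system, and mixtures of any number of time scales. Random sampling is the classical protection against aliasing [19].

The estimator selects the coefficients for which the reconstructed forcing is least seasonal. Let $e_i$ be the residuals of an ordinary least squares fit of the attractor. Fix a non-zero, continuously differentiable window $\varphi$ supported in $[0,1]$. For a trial pair $\tilde\theta=(\tilde b,\beta)\in\Theta$, set

$$
w_i(t)=\big[\beta(t_i)\,\varphi(t_i-t)-\dot\varphi(t_i-t)\big]\,e^{-\tilde b(t_i)}\,e_i .
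$$

The sum $\sum_iw_i(t)$ estimates a windowed average of the trial forcing. As in weak-form methods [6], the derivative falls on the window, so no difference quotient is taken. The autocovariance of this average at season $s\in[0,1)$ and lag $u\ge0$ is estimated by

$$
\hat\Gamma_{\tilde\theta}(s,u)=\frac1T\sum_{n\in\mathbb Z}\ \sum_{i\ne j}w_i(n+s+u)\,w_j(n+s). \tag{4}
$$

Omitting the terms $i=j$ removes the bias from measurement errors. We measure the seasonality of a function $\Gamma(s,u)$ by the seminorm

$$
N(\Gamma)^2=\int_0^\infty e^{-u}\int_0^1\Big|\Gamma(s,u)-\int_0^1\Gamma(s',u)\,ds'\Big|^2ds\,du .
$$

Let $\hat\theta=(\hat b,\hat\alpha)$ minimize $\hat S(\tilde\theta)=N(\hat\Gamma_{\tilde\theta})$ over $\Theta$. The resilience estimate $\hat\lambda$ is the annual mean of $\hat\alpha$. The minimization has $4p+1$ unknowns, and the forcing spectrum is never fitted.

**Theorem 2.** *Assume (A1)–(A4) and let $0<\delta<1$. There are constants $C_0,C_1,T_0$, depending only on $\delta,K,p,\varphi$, such that for $T\ge T_0$ both of the following hold with probability at least $1-\delta$.*

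*(a) The estimates satisfy*

$$
|\hat\lambda-\bar\lambda|\le C_1\min\Big\{1,\frac1{a\sqrt T}\Big\},\qquad \|\hat b-b\|+\|\hat\alpha^\circ-\alpha^\circ\|\le\frac{C_1}{\sqrt T}.
$$

*(b) The set $\mathcal I=\{\bar\beta:(\tilde b,\beta)\in\Theta,\ \hat S(\tilde b,\beta)\le C_0/\sqrt T\}$ contains $\bar\lambda$, and every element of $\mathcal I$ obeys the bound stated for $\hat\lambda$.*

The estimator does not need to know $a$, and the confidence set $\mathcal I$ remains valid when $a=0$. The sampling density enters only through $b$. An unknown seasonal sensor gain is absorbed in the same way, since multiplying $y$ by a smooth positive periodic function leaves $\alpha$ unchanged.

The harmonic model is needed only for the rate. If $a>0$, the estimator remains consistent when $\Theta$ is enlarged to arbitrary seasonal shapes with bounded, Lipschitz derivatives (Methods).

### Relationship to Existing CSD Indicators

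Coloured forcing can dominate an increment regression. Suppose that $\eta$ has finite variance, as red noise does. Then $y$ is differentiable in mean square, and $\mathbb E[y\dot y]=\frac12\frac{d}{dt}\operatorname{Var}y$ averages to zero over a year. For evenly sampled data, the population least squares slope of $\Delta y/\Delta t$ on $y$ therefore tends to zero as $\Delta t\to0$, whatever the value of $\bar\lambda$. With dense data, the regression underlying [4] thus reports a nearly critical system.

The exchange symmetry of the red-noise model [11] is a special case of Theorem 1(b). Part (a) shows that the symmetry disappears once $\alpha$ varies, so the forcing need not be assumed faster than the system.

Theorem 2 also controls false alarms. Consider two windows that each satisfy (A1)–(A4) with the same $\bar\lambda$. Their confidence sets intersect with probability at least $1-2\delta$, however the forcing spectrum, sensor noise and sampling density differ between them.

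## Limits on Detectability

The factor $1/a$ in Theorem 2 cannot be avoided.

**Theorem 3.** *There is a constant $c>0$, depending only on $K$ and $p$, with the following property. Let $(b,\alpha)\in\Theta$ with $|\alpha|\le K-1$, let $T\ge1$, and put $h=c\min\{1,1/(a\sqrt T)\}$. Consider two Gaussian models that share $\mu,\sigma,\nu$ and the law of the measurement errors:*

- *rate $\lambda(t)$ and white forcing;*
- *rate $\lambda(t)+h$ and forcing spectrum $f_h(\omega)=\big((\bar\lambda+h)^2+\omega^2\big)/(\bar\lambda^2+\omega^2)$.*

*Both satisfy (A3) and (A4). Under at least one of them, any estimator of the annual mean restoring rate errs by at least $h/2$ with probability at least $1/4$. This remains true if the whole path of $y$ on $[0,T]$ is observed without error.*

Theorems 2 and 3 show that $\min\{1,1/(a\sqrt T)\}$ is the minimax order of the error, jointly in the record length and the seasonal depth. Resolving a small difference $h$ in resilience therefore takes of order $(ah)^{-2}$ years. Denser sampling and better sensors cannot change this order.

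## Discussion

Seasonality is usually removed before resilience is estimated, or is confined to the attractor as in [4]. Our results show that seasonality in the fluctuations is what separates damping from forcing memory. When $\alpha$ is constant, any single-series estimate of $\bar\lambda$ within Equation 1 rests on an assumption about the forcing spectrum. When $\alpha$ varies, that assumption can be dropped at no cost in the $T^{-1/2}$ rate.

The results have the following limits.

- **Common modulation.** The forcing must be one stationary process multiplied by $\sigma(t)$. Components with different seasonal amplitudes, or a spectral shape that changes with the season, are not covered. Measured forcing [14,15] remains valuable in those cases.
- **Sampling.** Theorem 2 assumes point samples at Poisson times, with positive intensity in every season. It does not cover regular grids, time-averaged measurements or seasons with no data.
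- **Long memory.** Spectra that diverge at zero frequency are covered by Theorem 1 but not by Theorem 2.
- **Constants.** The constant $C_1$ comes from a compactness argument, and the set $\mathcal I$ is conservative. We have not tested the estimator on simulated or observed data, so its accuracy at typical record lengths remains to be assessed.

## Methods

### Notation

Write $D=d/dt$, and let functions act as multiplication operators. The inverse of $D+\alpha$ is

$$
(G_\alpha\chi)(t)=\int_{-\infty}^t e^{-\int_r^t\alpha}\,\chi(r)\,dr .
$$

Its kernel decays exponentially, and

$$
G_\alpha-G_\beta=G_\beta(\beta-\alpha)G_\alpha. \tag{5}
$$

The filtered forcing $z=G_1\eta$ is an ordinary, mean-square continuous stationary process with spectral density $f/(1+\omega^2)$. Equation 3 is equivalent to either of

$$
v=z+G_\alpha(1-\alpha)z,\qquad z=v+G_1(\alpha-1)v, \tag{6}
$$

which are mutually inverse by Equation 5. These formulas give Equation 1 its meaning for rough forcing.

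### Uniqueness of the Restoring Rate: Proof of Theorem 1

For part (b), $v$ is stationary with spectral density $f/(\alpha^2+\omega^2)$. The forcing $\tilde\eta=(D+\alpha+h)v$ has the stated properties.

For part (a), we use Karhunen's representation [20]. Let $z\ne0$ be weakly stationary and mean-square continuous, and let $\mathcal H_t$ be the closed linear span of $\{z(r):r\le t\}$. If $\bigcap_t\mathcal H_t=\{0\}$, then

$$
z(t)=\int_{-\infty}^t g(t-s)\,dW(s),\qquad g\in L^2(0,\infty),
$$

where $W$ has orthogonal increments of unit rate, and its increments up to time $t$ span $\mathcal H_t$. The intersection is trivial under Equation 2. The first step below is the classical uniqueness of such representations [21].

**Step 1: the two models have the same innovations.** Put $\beta=\tilde\lambda+\dot{\tilde\sigma}/\tilde\sigma$, $\tilde v=y/\tilde\sigma$ and $\tilde z=\tilde v+G_1(\beta-1)\tilde v$. By hypothesis, $\tilde z$ is weakly stationary. Both maps in Equation 6 use only the past, so $z$, $y$ and $\tilde z$ generate the same spaces $\mathcal H_t$. Hence $\tilde z$ also has a Karhunen representation, with kernel $\tilde g$ and innovations $\tilde W$.

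The identity $\int\chi\,d\tilde W=\int(U\chi)\,dW$ defines a unitary operator $U$ on $L^2(\mathbb R)$ that maps each $L^2(-\infty,t]$ onto itself. It therefore commutes with multiplication by indicators of intervals, and so is itself a multiplication operator. Thus $d\tilde W=m\,dW$ with $m(s)=\pm1$.

**Step 2: short-time response.** By Equation 6, $v(t)=\int_{-\infty}^tJ(t-s,s)\,dW(s)$, where

$$
J(u,s)=g(u)+\int_0^u e^{-\int_{s+r}^{s+u}\alpha}\,\big(1-\alpha(s+r)\big)\,g(r)\,dr .
$$

Equivalently,

$$
J(u,s)=g(u)+\int_0^u\big[g(r)-\alpha(s+r)J(r,s)\big]\,dr. \tag{7}
$$

Let $|\cdot|_\epsilon$ be the norm of $L^1(0,\epsilon)$. We have $|g|_\epsilon>0$ for every $\epsilon>0$. Otherwise $\mathcal H_t=\mathcal H_{t-\epsilon}$, which is impossible because $W(t)-W(t-\epsilon)$ is orthogonal to $\mathcal H_{t-\epsilon}$. The formula for $J$ gives $|J(\cdot,s)-g|_\epsilon\le C\epsilon|g|_\epsilon$. For any continuous $\chi$ it follows that

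$$
\big|\chi(s+\cdot)J(\cdot,s)-\chi(s)g\big|_\epsilon=o(|g|_\epsilon)\qquad(\epsilon\to0). \tag{8}
$$

This has the following consequence.

$(\ast)$ *If the function $\chi(s+\cdot)J(\cdot,s)$ is the same for almost every $s$, then $\chi$ is constant.*

Indeed, Equation 8 at two such points gives $|\chi(s)-\chi(s')|\,|g|_\epsilon=o(|g|_\epsilon)$. All of this applies equally to the response $\tilde J$ of the second model.

**Step 3: the amplitudes agree.** Put $\rho=\sigma/\tilde\sigma$. Comparing the two expansions of $y(t)$ and using Fubini's theorem, for almost every $s$ we obtain

$$
\rho(s+\cdot)J(\cdot,s)=m(s)\tilde J(\cdot,s).
$$

Taking norms and using Equation 8 gives $\rho(s)=\lim_{\epsilon\to0}|\tilde g|_\epsilon/|g|_\epsilon$. So $\rho$ is constant, and we rescale the second model to make $\rho=1$.

Equation 8 now gives $|g-m(s)\tilde g|_\epsilon=o(|g|_\epsilon)$. This cannot hold for both signs, since it would imply $|2g|_\epsilon=o(|g|_\epsilon)$. So $m$ is constant almost everywhere. After changing the signs of $\tilde g$ and $\tilde W$ if necessary, $\tilde J=J$.

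**Step 4: the rates agree.** Subtracting the two versions of Equation 7 gives

$$
\int_0^u(\alpha-\beta)(s+r)\,J(r,s)\,dr=(g-\tilde g)(u)+\int_0^u(g-\tilde g)(r)\,dr .
$$

The right side does not depend on $s$, so neither does the integrand on the left. By $(\ast)$, $\alpha-\beta=\lambda-\tilde\lambda$ is constant.

If this constant is not zero, then $J(\cdot,s)$ does not depend on $s$. By Equation 7, neither does $\alpha(s+\cdot)J(\cdot,s)$, and $(\ast)$ shows that $\alpha$ is constant. $\square$

### Sensitivity of the Seasonality Criterion

From here on, $C$ and $c$ denote positive constants that depend only on $K,p,\varphi$, except where a dependence on $\delta$ is indicated. Operators act on $L^2(\mathbb R)$, and $\varphi_t=\varphi(\cdot-t)$. The covariance operator $F$ of $\eta$ is the Fourier multiplier $f$, so its norm is at most $K$.

Since $\nu y=e^bv$, the forcing reconstructed with a trial pair $(\tilde b,\beta)$ is $V\eta$, where

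$$
V=(D+\beta)\rho\,G_\alpha=\rho+\big(\dot\rho+(\beta-\alpha)\rho\big)G_\alpha,\qquad \rho=e^{b-\tilde b}.
$$

This operator is bounded and depends continuously on $(\theta,\tilde\theta)$ in operator norm. For a bounded operator $A$ that commutes with one-year shifts, let $N(A)$ be the seminorm of the function $(s,u)\mapsto\langle\varphi_{s+u},A\varphi_s\rangle$. The population version of $\hat S$ is

$$
S(\tilde\theta)=N(VFV^*).
$$

At the true parameter $V=1$, so $S(\theta)=0$. We use two properties of $N$.

**(N1)** If $A_n$ is bounded and converges weakly to $A$, then $N(A_n)\to N(A)$. This follows from dominated convergence.

**(N2)** For real self-adjoint $A$, $N(A)=0$ if and only if $A$ is time-invariant, meaning that it commutes with all shifts. To see this, note that $N(A)=0$ says that $\langle\varphi_t,A\varphi_{t'}\rangle$ depends only on $t-t'$. The translates of $\varphi$ span a dense subspace, because its Fourier transform is entire and so vanishes only on a null set.

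Call $B$ a *periodic filter* if

$$
(B\chi)(t)=P(t)\chi(t)+\int_0^\infty\kappa(t,u)\,\chi(t-u)\,du,
$$

where $P$ and $\kappa$ are real, continuous and periodic in $t$, and $\kappa$ decays exponentially in $u$. Sums and products of periodic filters are periodic filters. The first lemma is a linearized counterpart of Theorem 1.

**Lemma 1.** *Let $f$ satisfy (A4) and let $B$ be a periodic filter. If $BF+FB^*$ is time-invariant, then $P$ and $\kappa$ do not depend on $t$.*

*Proof.* Let $P_k$ and $\kappa_k(u)$ be the Fourier coefficients of $P$ and $\kappa$ in $t$, and set

$$
B_k(\zeta)=P_k+\int_0^\infty\kappa_k(u)e^{-\zeta u}\,du .
$$

This function is bounded and analytic for $\operatorname{Re}\zeta>0$, and tends to $P_k$ as $\zeta\to+\infty$. The part of $B$ that shifts frequencies by $2\pi k$ is $e^{2\pi ikt}B_k(D)$. For $k\ne0$, the corresponding part of $BF+FB^*$ vanishes. Thus, for almost every $\omega$,

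$$
B_k(i\omega)f(\omega)+f(\omega+2\pi k)\,\overline{B_{-k}(i\omega+2\pi ik)}=0. \tag{9}
$$

Let $H$ be the outer function on the right half-plane with $|H(i\omega)|^2=f(\omega)$ [22]. The ratio $\Lambda(\zeta)=H(\zeta)/H(\zeta+2\pi ik)$ is outer. By (A4), its boundary modulus is bounded above and away from zero, so $\Lambda$ and $1/\Lambda$ are bounded. Hence

$$
\Phi(\zeta)=B_k(\zeta)\Lambda(\zeta),\qquad \Psi(\zeta)=B_{-k}(\zeta+2\pi ik)/\Lambda(\zeta)
$$

are bounded and analytic.

Dividing Equation 9 by $H(i\omega+2\pi ik)\overline{H(i\omega)}$ gives $\Phi=-\overline\Psi$ on the imaginary axis. There $\Phi-\Psi$ is real and $\Phi+\Psi$ is imaginary. By the Poisson formula both are constant, so $\Phi$ and $\Psi$ are constants with $\Phi\Psi=-|\Phi|^2$. On the other hand,

$$
\Phi\Psi=B_k(\zeta)B_{-k}(\zeta+2\pi ik)\longrightarrow P_kP_{-k}=|P_k|^2\qquad(\zeta\to+\infty).
$$

Therefore $\Phi=0$, and $B_k=0$ for every $k\ne0$. Uniqueness of the Laplace transform completes the proof. $\square$

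**Lemma 2.** *For all $\theta,\tilde\theta\in\Theta$ and all $f$ satisfying (A4), we have $S(\tilde\theta)\ge c\,d(\theta,\tilde\theta)$, where*

$$
d(\theta,\tilde\theta)=\|b-\tilde b\|+\|\beta^\circ-\alpha^\circ\|+\|\alpha^\circ\|\,|\bar\beta-\bar\alpha| .
$$

*Proof.* Suppose not. Then there are $\theta_n,\tilde\theta_n,f_n$ with $d_n=d(\theta_n,\tilde\theta_n)>0$ and $N(V_nF_nV_n^*)/d_n\to0$. Pass to a subsequence along which $\theta_n\to\theta$, $\tilde\theta_n\to\tilde\theta$, the exponents $\gamma_n$ converge, and $f_n\to f$ weak-$*$ in $L^\infty$. Then $f$ satisfies (A4) and $F_n\to F$ weakly.

*First, $d_n\to0$.* Since $d_n$ is bounded, (N1) gives $N(VFV^*)=0$. By (N2), $V\eta$ is weakly stationary. Apply Theorem 1(a) to the process $e^bv$, with the two amplitudes $e^b$ and $e^{\tilde b}$. Since $b$ and $\tilde b$ have mean zero, $b=\tilde b$. Moreover, either $\beta=\alpha$ or both are constant. In both cases $d(\theta,\tilde\theta)=0$, so $d_n\to0$.

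*Second, we linearize.* For any pair of parameters, define the time-invariant filter

$$
Z=(D+\bar\beta)G_{\bar\alpha}=1+(\bar\beta-\bar\alpha)G_{\bar\alpha}.
$$

Its inverse $1+(\bar\alpha-\bar\beta)G_{\bar\beta}$ is also a time-invariant filter. Equation 5 gives $G_\alpha-G_{\bar\alpha}=-G_{\bar\alpha}\alpha^\circ G_\alpha$, and therefore

$$
V-Z=P+\big[\dot P+(\beta-\alpha)P+Q-G_{\bar\alpha}R\big]G_\alpha, \tag{10}
$$

where $P=\rho-1$, $Q=\beta^\circ-\alpha^\circ$ and $R=(\bar\beta-\bar\alpha)\alpha^\circ$.

The functions $(b_n-\tilde b_n)/d_n$, $Q_n/d_n$ and $R_n/d_n$ lie in a finite-dimensional space, and their norms sum to one. Also, $P_n-(b_n-\tilde b_n)=O(d_n^2)$, together with its derivative. Along a further subsequence, $(P_n,Q_n,R_n)/d_n$ thus converges in $C^1$ to trigonometric polynomials $(P_*,Q_*,R_*)$ of mean zero, with

$$
\|P_*\|+\|Q_*\|+\|R_*\|=1.
$$

Put $E_n=V_n-Z_n$. Then $E_n/d_n$ converges in norm to the periodic filter $E$ given by the right side of Equation 10 with $(P_*,Q_*,R_*)$. Since $Z_nF_nZ_n^*$ is time-invariant,

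$$
N(V_nF_nV_n^*)=N\big(E_nF_nZ_n^*+Z_nF_nE_n^*+E_nF_nE_n^*\big).
$$

Divide by $d_n$ and let $n\to\infty$. By (N1) and (N2), $EFZ^*+ZFE^*$ is time-invariant. So is $BF+FB^*$ with $B=Z^{-1}E$. By Lemma 1, $B$ is a time-invariant filter, and hence so is $E=ZB$.

*Finally, the limit must vanish.* The multiplication part $P_*$ of $E$ is constant with mean zero, so $P_*=0$. The kernel of $E$ is then

$$
Q_*(t)\,e^{-\int_{t-u}^t\alpha}-\int_{t-u}^te^{-\bar\alpha(t-r)}R_*(r)\,e^{-\int_{t-u}^r\alpha}\,dr,
$$

and it does not depend on $t$. Its value at $u=0$ is $Q_*(t)$, so $Q_*=0$. Its derivative in $u$ at $u=0$ is then $-R_*(t)$, so $R_*=0$. This contradicts the normalization. $\square$

### Error Propagation and Uncertainty: Proof of Theorem 2

**Lemma 3.** *For $T\ge T_0$, with probability at least $1-\delta$,*

$$
\sup_{\tilde\theta\in\Theta}|\hat S(\tilde\theta)-S(\tilde\theta)|\le C_0/\sqrt T,
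$$

*where $C_0$ and $T_0$ depend only on $\delta,K,p,\varphi$.*

*Proof.* Put $y_i=y(t_i)+\varepsilon_i$, and let $\Gamma^0_{\tilde\theta}$ be Equation 4 with $y_i$ in place of $e_i$. Let $\Gamma_{\tilde\theta}(s,u)=\langle\varphi_{s+u},VFV^*\varphi_s\rangle$. Since $N$ is a seminorm, it suffices to bound $N(\hat\Gamma_{\tilde\theta}-\Gamma_{\tilde\theta})$. The Gaussian process $y=\sigma G_\alpha\eta$ has variance at most $C$, and its covariance operator has norm at most $C$.

*Variance of pair sums.* Let $\kappa$ be a real symmetric kernel on $[0,T]^2$, bounded by $C$, such that each $\kappa(r,\cdot)$ is supported on a set of length at most $4$. Put $U=\sum_{i\ne j}\kappa(t_i,t_j)y_iy_j$. Given $y$, this is a U-statistic of a marked Poisson process. Write $d\nu=\nu(r)\,dr$ and $M(r)=y(r)^2+\operatorname{Var}(\varepsilon_i\mid t_i=r)$. The Mecke formula [23] gives

$$
\mathbb E[U\mid y]=\iint\kappa(r,r')\,y(r)y(r')\,d\nu\,d\nu',
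$$

$$
\operatorname{Var}(U\mid y)=4\int M(r)\Big(\int\kappa(r,r')y(r')\,d\nu'\Big)^2d\nu+2\iint\kappa(r,r')^2M(r)M(r')\,d\nu\,d\nu'.
$$

The second expression has expectation at most $CT$, because $y$ has bounded fourth moments. The first is a Gaussian quadratic form. Its variance is at most twice the squared norm of the covariance operator of $\nu y$ times $\iint\kappa^2$, which is again at most $CT$. Hence

$$
\operatorname{Var}U\le CT. \tag{11}
$$

*Bias.* By the formula for $\mathbb E[U\mid y]$, each $n$ for which both windows in Equation 4 lie inside $[0,T]$ contributes exactly $\Gamma_{\tilde\theta}(s,u)/T$ to the expectation of $\Gamma^0_{\tilde\theta}$. At most $T+1$ values of $n$ contribute at all, and at least $T-u-2$ are of this kind. Each of the others contributes at most $C/T$ in absolute value. Thus

$$
|\mathbb E\Gamma^0_{\tilde\theta}(s,u)-\Gamma_{\tilde\theta}(s,u)|\le C(1+u)/T,
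$$

and $N(\mathbb E\Gamma^0_{\tilde\theta}-\Gamma_{\tilde\theta})\le C/T$ uniformly on $\Theta$.

*Uniformity over $\Theta$.* Expand $e^{-\tilde b}$ and $\beta e^{-\tilde b}$ in Fourier series. Their $k$-th coefficients are at most $C/(1+k^2)$, uniformly on $\Theta$. Then $T\Gamma^0_{\tilde\theta}(s,u)$ is a linear combination of pair sums with kernels

$$
e^{2\pi i(kr+lr')}\sum_n\chi_1(r-n-s-u)\,\chi_2(r'-n-s),\qquad \chi_1,\chi_2\in\{\varphi,\dot\varphi\},
$$

and with coefficients at most $C(1+k^2)^{-1}(1+l^2)^{-1}$. These kernels do not depend on $\tilde\theta$. They are bounded and vanish unless $|r-r'-u|\le1$. Equation 11 applies to their symmetrized real and imaginary parts. Integrating over $(s,u)$ and summing over $(k,l)$ gives

$$
\mathbb E\sup_{\tilde\theta}N(\Gamma^0_{\tilde\theta}-\mathbb E\Gamma^0_{\tilde\theta})\le C/\sqrt T .
$$

*Attractor fit.* The matrix $T^{-1}\sum_i\psi(t_i)\psi(t_i)^\top$ has mean at least $I/K^2$, and its entries have variance at most $C/T$. The vector $T^{-1}\sum_i\psi(t_i)y_i$ has second moment at most $C/T$. By Chebyshev's inequality, for $T\ge T_0$ the error $\Delta=\sup_{[0,T]}|\hat\mu-\mu|$ is at most $C(\delta)/\sqrt T$ with probability at least $1-\delta/3$. Moreover,

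$$
\sup_{\tilde\theta,s}|\hat\Gamma_{\tilde\theta}(s,u)-\Gamma^0_{\tilde\theta}(s,u)|\le C(\Delta+\Delta^2)L(u),
$$

where

$$
L(u)=\frac1T\sum_{i\ne j}\mathbf 1\{|t_i-t_j-u|\le1\}\,(1+|y_i|)(1+|y_j|).
$$

Split this sum according to the year that contains $t_j$. The Mecke formulas, with marks $1+|y_i|$, bound the second moment of each of the $T$ pieces by $C$. So $\mathbb EL(u)^2\le C$ for all $u$.

Apply Markov's inequality, at level $\delta/3$ each, to $\int_0^\infty e^{-u}L(u)^2du$ and to $\sup_{\tilde\theta}N(\Gamma^0_{\tilde\theta}-\mathbb E\Gamma^0_{\tilde\theta})$. Adding the three error terms proves the lemma. $\square$

On the event of Lemma 3, $S(\theta)=0$ gives $\hat S(\hat\theta)\le\hat S(\theta)\le C_0/\sqrt T$. Hence $\bar\lambda$ and $\hat\lambda$ both belong to $\mathcal I$. Any $\tilde\theta$ with $\hat S(\tilde\theta)\le C_0/\sqrt T$ has $S(\tilde\theta)\le2C_0/\sqrt T$. By Lemma 2,

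$$
\|\tilde b-b\|+\|\beta^\circ-\alpha^\circ\|+a\,|\bar\beta-\bar\lambda|\le\frac{2C_0}{c\sqrt T}.
$$

Together with the trivial bound $|\bar\beta-\bar\lambda|\le K$, this proves both parts of Theorem 2. $\square$

*General seasonal shapes.* Replace $\Theta$ by the set of all periodic pairs with $\bar b=0$ and $\bar\alpha\ge1/K$ whose values, derivatives, and Lipschitz constants of derivatives are bounded by $K$. This set is compact in $C^1$. The Fourier coefficient bound still holds, so Lemma 3 is unchanged. The function $S$ is continuous, and for $a>0$ it vanishes only at $\theta$, by (N2) and Theorem 1. Since $S(\hat\theta)\to0$ in probability, it follows that $\hat\theta\to\theta$ in probability.

### Lower Bound: Proof of Theorem 3

We have $1\le f_h\le(1+Kh)^2$. For small $c$, both models therefore satisfy (A3) and (A4), with $\gamma=0$. In both, the data are obtained from the path of $v$ by the same random mechanism. It suffices to bound the Kullback–Leibler divergence between the two laws of $v$ on $[0,T]$.

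Let $\xi$ be white noise, and put $\beta=\alpha+h$ and $q=G_{\bar\alpha}\xi$. The forcing $\xi+hq=(D+\bar\beta)q$ has spectrum $f_h$. The two models can thus be realized as

$$
v_0=G_\alpha\xi,\qquad v_1=G_\beta(\xi+hq).
$$

Direct substitution gives

$$
v_1-q=-G_\beta\,\alpha^\circ q,\qquad (D+\alpha)v_1=\xi+h(q-v_1). \tag{12}
$$

Since $\alpha^\circ$ has degree at most $p$, we have $\sup|\alpha^\circ|\le Ca$. The first identity then gives $\mathbb E(q-v_1)(t)^2\le Ca^2$ for all $t$. The second gives $v_1-v_0=hG_\alpha(q-v_1)$, so $\mathbb E(v_1-v_0)(0)^2\le Ca^2h^2$.

We also have $\operatorname{Var}v_0(0)\ge1/(2K)$. The two initial values are therefore centred Gaussians whose variances have ratio $1+O(ah)$. For small $c$, their divergence is at most $Ca^2h^2$.

Given $v(0)$, the path of $v$ is in one-to-one correspondence with

$$
X(t)=v(t)-v(0)+\int_0^t\alpha v\,dr .
$$

In the first model $X$ is a Brownian motion independent of $v(0)$. In the second, by Equation 12, it is such a Brownian motion plus the integral of the adapted drift $h(q-v_1)$. The divergence from Wiener measure of a Brownian motion with adapted drift is at most half the expected integral of the squared drift [24]. Applying this conditionally on $v(0)$ and using the chain rule gives

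$$
\mathrm{KL}\le Ca^2h^2+\frac{h^2}{2}\int_0^T\mathbb E(q-v_1)(t)^2\,dt\le Ca^2h^2T\le Cc^2 .
$$

Choose $c$ so that this is at most $1/2$. By Pinsker's inequality the total variation distance is at most $1/2$, so the two error probabilities of any test between the models sum to at least $1/2$. Their annual mean rates differ by $h$. Applying this to the test that picks the rate nearer to a given estimate proves the theorem. $\square$

## Data and Code Availability

No data or code were used.

## References

1. Scheffer, M. et al. Early-warning signals for critical transitions. *Nature* **461**, 53–59 (2009).
2. Dakos, V. et al. Slowing down as an early warning signal for abrupt climate change. *PNAS* **105**, 14308–14312 (2008).
3. Boers, N. et al. Destabilization of Earth system tipping elements. *Nature Geoscience* **18**, 949–960 (2025).
4. Smith, T., Morr, A., Schötz, C. & Boers, N. Estimating the resilience of non-stationary systems. arXiv:2604.24345 (2026).
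5. Li, S., Kenney, T. & Gu, H. State space modeling of the Ornstein–Uhlenbeck process with measurement error: an application to microbiome data. arXiv:2610.25266 (2026).
6. Ruzayqat, H., Bortz, D. M. & Dukić, V. WAIVES: weak-form asymptotically-unbiased instrumental-variable estimation for SDEs. arXiv:2611.23951 (2026).
7. Kuehn, C., Lux, K. & Neamţu, A. Warning signs for non-Markovian bifurcations: colour blindness and scaling laws. *Proceedings of the Royal Society A* **478**, 20210740 (2022).
8. Rietkerk, M., Skiba, V., Weinans, E., Hébert, R. & Laepple, T. Ambiguity of early warning signals for climate tipping points. *Nature Climate Change* (2025).
9. Boers, N. Observation-based early-warning signals for a collapse of the Atlantic Meridional Overturning Circulation. *Nature Climate Change* **11**, 680–688 (2021).
10. Boettner, C. & Boers, N. Critical slowing down in dynamical systems driven by nonstationary correlated noise. *Physical Review Research* **4**, 013230 (2022).
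11. Morr, A. & Boers, N. Detection of approaching critical transitions in natural systems driven by red noise. *Physical Review X* **14**, 021037 (2024).
12. Lien, J., Kuo, Y.-N., Ando, H. & Kido, S. Colored-LIM: a data-driven method for studying dynamical systems with temporally correlated stochasticity. arXiv:2402.15184 (2024).
13. Lien, J., Kuo, Y.-N. & Ando, H. On the cyclostationary linear inverse models: a mathematical insight and implication. arXiv:2407.10931 (2024).
14. Gu, P. & Elvira, V. Persistence-based early-warning indicators underestimate subpolar North Atlantic stability. arXiv:2612.31765 (2026).
15. Clarke, J. J., Huntingford, C., Ritchie, P. D. L. & Cox, P. M. Seeking more robust early warning signals for climate tipping points: the ratio of spectra method (ROSA). *Environmental Research Letters* **18**, 035006 (2023).
16. Williamson, M. S., Bathiany, S. & Lenton, T. M. Early warning signals of tipping points in periodically forced systems. *Earth System Dynamics* **7**, 313–326 (2016).
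17. Rigobon, R. Identification through heteroskedasticity. *Review of Economics and Statistics* **85**, 777–792 (2003).
18. Giannakis, G. B. & Serpedin, E. Blind identification of ARMA channels with periodically modulated inputs. *IEEE Transactions on Signal Processing* **46**, 3099–3104 (1998).
19. Shapiro, H. S. & Silverman, R. A. Alias-free sampling of random noise. *Journal of the Society for Industrial and Applied Mathematics* **8**, 225–248 (1960).
20. Karhunen, K. Über die Struktur stationärer zufälliger Funktionen. *Arkiv för Matematik* **1**, 141–160 (1950).
21. Hida, T. Canonical representations of Gaussian processes and their applications. *Memoirs of the College of Science, University of Kyoto, Series A* **33**, 109–155 (1960).
22. Garnett, J. B. *Bounded Analytic Functions*, Chapter II (Springer, 2007).
23. Last, G. & Penrose, M. *Lectures on the Poisson Process*, Chapters 4 and 12 (Cambridge University Press, 2017).
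24. Lehec, J. Representation formula for the entropy and functional inequalities. *Annales de l'Institut Henri Poincaré, Probabilités et Statistiques* **49**, 885–899 (2013).
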